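\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\iso}{\mathrm{Iso}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\diam}{\mathrm{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Automatic continuity via double cosets]{Automatic continuity
  for the Urysohn space via double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{03E15, 54H11, 20B27}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Sabok's theorem that every
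  homomorphism from the isometry group of the Urysohn space, or of the
  Urysohn sphere, into a separable topological group is continuous.
  The proof uses neither Solecki's extension theorem for partial
  isometries nor ample generics. In their place, one back-and-forth
  argument about double cosets reduces the problem to the infinite
  symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

The isometries of a complete separable metric space $X$ form a Polish
group $\iso(X)$ under pointwise convergence. When $X$ is very
symmetric, this topology may be encoded in the multiplication alone. A
strong form of such rigidity is the \textit{automatic continuity
  property}: all homomorphisms from the group into separable
topological groups are continuous.

Kechris and Rosendal \cite{kr}, building on Hodges, Hodkinson, Lascar
and Shelah \cite{hhls}, derived this property from ample generics, that
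is, from the existence of comeager diagonal conjugacy classes in all
finite powers of the group. Rosendal and Solecki \cite{rs} introduced
the Steinhaus property, recalled in Section \ref{sec:steinhaus}, which
also implies automatic continuity and applies to further groups.

The \textit{Urysohn space} $\U$ is the complete separable metric space
with the following \textit{extension property}: a distance-preserving
map into $\U$ from a subset of a finite metric space $Y$ extends to a
distance-preserving map on all of $Y$. Restricting all diameters to be
at most $1$ gives the \textit{Urysohn sphere} $\U_1$. Both spaces are
\textit{homogeneous}, meaning that isometries between finite subsets
extend to the whole space (see \cite[Chapter 5]{pestov}). Answering a
question of Melleray, Sabok \cite[Theorem 1.1]{sabok} proved the
following.

\begin{theorem}[Sabok]\label{main}
  Let $X$ be $\U$ or $\U_1$. Then $\iso(X)$ is Steinhaus. In
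  particular, every homomorphism from $\iso(X)$ into a separable
  topological group is continuous.
\end{theorem}

Sabok's proof goes through a general criterion for metric structures
and has two halves. The first shows that a bounded power of any
symmetric countably syndetic set contains the stabilizer of a finite
set. The second passes from stabilizers to open sets. Malicki
\cite{malicki} shortened the second half, and Rosendal and Suarez
\cite{suarez} gave a streamlined account of the whole argument.

In these proofs the weight is carried by the first half, which combines
three results. Solecki's theorem \cite{solecki} says that every finite
metric space lies in a finite metric space to which all its partial
isometries extend. It is proved using the Herwig--Lascar theorem
\cite{hl}, the Ribes--Zalesski\u{\i} theorem (as in \cite{sabok}), or
the construction of Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il
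\cite{hkn}. From it one deduces ample generics for countable Urysohn
spaces, and then one applies the Kechris--Rosendal theorem.

We use none of these three results. They are replaced by the transfer
principle below, where being \textit{wide} is a pair of conditions on
finite partial maps, given in Definition \ref{wide}.

\begin{theorem}\label{transfer}
  Let $H\leq G$ be closed permutation groups on a countable set, with
  $H$ wide in $G$. If $H$ is $m$-Steinhaus, then $G$ is
  $(4m+4)$-Steinhaus.
\end{theorem}

We build a countable Urysohn space $N$ by adding, again and again, many
labelled copies of each possible new point. This gives groups
$$\sym(\N)\cong L\leq K\leq\iso(N),$$ where $K$ may permute the copies
of each point separately and $L$ relabels all points at once. Each
group is wide in the next. The reason Solecki's theorem is not needed
is that a finite partial isometry never has to be closed up to a
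permutation of a finite set. It only has to be extended so that its
domain and range each contain the points over which their elements were
added.

Apart from the Baire category theorem and the properties of $\U$ and
$\U_1$ stated above, the proof is complete as written. It bypasses
Sabok's general criterion, which we do not reprove, and it gives a much
larger Steinhaus exponent than his.

Several ingredients are borrowed. The argument for $\sym(\N)$ is that of
Dixon, Neumann and Thomas \cite{dnt}, in the style of \cite{rs}, and
ends with a lemma found in \cite{mn}. The back-and-forth in Section
\ref{sec:double} is the usual way to produce a comeager orbit (cf.\
\cite{kr}). The space $N$ is a variant of Kat\v{e}tov's tower
\cite{katetov}. Its hereditary sets resemble the closed sets of Evans
\cite{evans}, and its labels recall the proof of Hrushovski's theorem in
\cite{hl}. Independent amalgams and Baire category were used by Tent and
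Ziegler \cite{tz} to write isometries as bounded products. In Section
\ref{sec:urysohn}, the reduction to a countable subspace is Sabok's, and
the product of three stabilizers comes from \cite{malicki} (see also
\cite{suarez}). What we add is Theorem \ref{transfer} and its use with
the chain $L\leq K\leq\iso(N)$. A 2026 preprint of Lupini is reported in
\cite{poset} to prove the small index property for the random poset. We
have not seen that preprint, and its method may overlap with ours.

Section \ref{sec:steinhaus} recalls the Steinhaus property and the case
of $\sym(\N)$. Theorem \ref{transfer} is proved in Section
\ref{sec:double} and applied in Section \ref{sec:countable}. Section
\ref{sec:urysohn} completes the proof of Theorem \ref{main}.

\section{The Steinhaus property}\label{sec:steinhaus}

We write $G_A$ for the pointwise stabilizer of $A$ in $G$. Symmetric
groups of countable sets carry the topology of pointwise convergence on
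a discrete set.

Call a subset $W$ of a group $G$ \textit{large} if it is symmetric and
countably syndetic, that is, $W=W^{-1}$ and $G=\bigcup_{n\in\N}g_nW$ for
some $g_n\in G$. A topological group is \textit{$m$-Steinhaus} if $W^m$
is a neighborhood of $1$ for every large $W$, and \textit{Steinhaus} if
this holds for some $m$. Two elements $u,v$ of the same translate $g_nW$
satisfy $u^{-1}v\in W^2$. This and the Baire category theorem give the
following facts about a large set $W\subseteq G$.
\begin{itemize}
\item[(a)] For any homomorphism $\varphi$ into $G$, the set
  $\varphi^{-1}(W^2)$ is large. In particular, $W^2\cap H$ is large in
  every subgroup $H$.
\item[(b)] If $G$ is Polish, then $W$ is nonmeager and $W^2$ is dense in
  a neighborhood of $1$.
\end{itemize}
A symmetric neighborhood $V$ of $1$ in a separable group is large. So if
$\varphi$ maps an $m$-Steinhaus group into that group, then
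$\varphi^{-1}(V^{2m})$ is a neighborhood of $1$ by (a). Thus Steinhaus
groups have the automatic continuity property \cite[Proposition 2]{rs}.

The next lemma is well known, with a better exponent \cite{kr}. We
include the elementary proof to show that nothing is hidden in it.

\begin{lemma}\label{symmetric}
  The group $\sym(\N)$ is $80$-Steinhaus.
\end{lemma}
\begin{proof}
  Let $W$ be large, with $\sym(\N)=\bigcup_ng_nW$. Partition $\N$ into
  infinite sets $\Sigma_n$. For some $n$, every permutation of
  $\Sigma=\Sigma_n$ extends to an element of $g_nW$, since otherwise the
  union of counterexamples would lie in no $g_nW$. Hence every
  permutation of $\Sigma$ extends to an element of
  $(g_nW)^{-1}g_nW=W^2$.

  View $\sym(\Sigma)$ as the group of permutations supported in
  $\Sigma$. Call an involution in it \textit{balanced} if it moves
  infinitely many and fixes infinitely many points of $\Sigma$. An
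  uncountable almost disjoint family of infinite sets of $2$-cycles of
  one balanced involution gives uncountably many involutions, any two of
  which have a balanced product. Two lie in the same translate of $W$,
  so $W^2$ contains a balanced involution. By conjugation, $W^6$
  contains them all. Every permutation is a product of two elements of
  order at most $2$, and each of these is a product of two balanced
  involutions. So $\sym(\Sigma)\subseteq W^{24}$.

  Next take permutations $u_\alpha$ mapping $\N\setminus\Sigma$ onto the
  members of an uncountable almost disjoint family of infinite subsets
  of $\N\setminus\Sigma$. Some $w=u_\alpha^{-1}u_\beta$ with
  $\alpha\neq\beta$ lies in $W^2$. For $\Sigma'=w\Sigma$, the set
  $\Sigma\cup\Sigma'$ is cofinite, $\Theta=\Sigma\cap\Sigma'$ is
  infinite, and $\sym(\Sigma')\subseteq W^{28}$.

  Let $g\in\sym(\Sigma\cup\Sigma')$. Suppose that $g\Theta\cap\Sigma$ is
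  infinite, and put $\Delta=\Sigma'\setminus\Sigma$. Then $g\Delta$
  omits infinitely many points of $\Sigma$, so some $a\in\sym(\Sigma)$
  maps $g\Delta$ onto a coinfinite subset of $\Sigma'$. Choose
  $b\in\sym(\Sigma')$ so that $bag$ fixes $\Delta$ pointwise. Then
  $bag\in\sym(\Sigma)$, and so
  $g\in\sym(\Sigma)\sym(\Sigma')\sym(\Sigma)$. If $g\Theta\cap\Sigma$ is
  finite, the same argument applies with $\Sigma$ and $\Sigma'$
  exchanged. Hence $W^{80}$ contains the open subgroup
  $\sym(\Sigma\cup\Sigma')$.
\end{proof}

\section{Double cosets}\label{sec:double}

In this section $N$ is a countable set and $H\leq G$ are closed subgroups
of $\sym(N)$.

\begin{definition}\label{wide}
  Say that $H$ is \textit{wide} in $G$ if there is an $H$-invariant
  family $\C$ of finite subsets of $N$ such that the following hold for
  every $g\in G$ and every finite $B\subseteq N$.
  \begin{itemize}
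  \item[(W1)] There are $h\in gG_B$ and $C\supseteq B$ with
    $C,hC\in\C$.
  \item[(W2)] If $C,gC\in\C$ and $g'\in gG_C$, then there are $h\in
    gG_B$, $k\in H_C$ and $l\in H_{gC}$ such that $lhk$ agrees with $g'$
    on $B$.
  \end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem \ref{transfer}]
  Call $h\in G$ \textit{generic} if
  \begin{itemize}
  \item[(G1)] every finite set lies in some $C$ with $C,hC\in\C$, and
  \item[(G2)] $H_{hC}\,h\,H_C$ is dense in $hG_C$ whenever $C,hC\in\C$.
  \end{itemize}
  Generic elements form a comeager set. Indeed, (G1) for one finite set
  is an open condition on $h$, dense by (W1). For (G2), fix $C\in\C$, a
  finite $B\supseteq C$, and the restriction to $B$ of some $g'\in G$
  with $g'C\in\C$. There are countably many such choices. For each, we
  require that either $h\notin g'G_C$, or some element of
  $H_{g'C}\,h\,H_C$ agrees with $g'$ on $B$. This condition is open, and
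  it is dense by (W2).

  \begin{claim}\label{backforth}
    If generic elements $h,h'$ agree on $C_0$, where $C_0,hC_0\in\C$,
    then $h'\in H_{hC_0}\,h\,H_{C_0}$.
  \end{claim}
  \begin{proof}
    A \textit{matching} from $h$ to $h'$ is a triple $(k,l,C)$ such that
    $k,l\in H$, $C,hC\in\C$, and $h'k=lh$ on $C$. In this case $kC$ and
    $h'kC=lhC$ belong to $\C$, so $(k^{-1},l^{-1},kC)$ is a matching
    from $h'$ to $h$.

    Given a matching and a finite set $B$, use (G1) to find $C'\supseteq
    B\cup C$ with $C',hC'\in\C$. Since $lhk^{-1}$ agrees with $h'$ on
    $kC$, condition (G2) for $h'$ gives $k'\in H_{kC}$ and $l'\in
    H_{lhC}$ with $$(l')^{-1}h'k'=lhk^{-1}\quad\text{on }kC'.$$ So
    $(k'k,l'l,C')$ is a matching, and it leaves $k|_C$ and $l|_{hC}$
    unchanged. By symmetry, we can instead enlarge $kC$ to contain $B$.

    Start from $(1,1,C_0)$ and alternate these two steps. We get
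    matchings $(k_n,l_n,C_n)$ such that $C_n$ and $k_nC_n$ increase to
    $N$. Then $hC_n$ and $l_nhC_n=h'k_nC_n$ also increase to $N$. Thus
    $k_n$ and $l_n$ converge to permutations $k\in H_{C_0}$ and $l\in
    H_{hC_0}$ with $h'k=lh$.
  \end{proof}

  Now let $W\subseteq G$ be large. By (a), $H_C\subseteq W^{2m}$ for some
  finite $C$, and by (W1) we may take $C\in\C$. Let $g\in G_C$. By (a)
  and (b), the set $W^2\cap G_C$ is nonmeager in the open subgroup
  $G_C$, so it contains some $h$ for which both $h$ and $gh$ are generic.
  Claim \ref{backforth} gives $gh\in H_ChH_C$. Therefore $$g\in
  H_C\,h\,H_C\,h^{-1}\subseteq W^{4m+4}.\qedhere$$
\end{proof}

\section{Countable Urysohn spaces}\label{sec:countable}

We treat $\U$ and $\U_1$ together. For $\U$, put $r\oplus s=r+s$. For
$\U_1$, put $r\oplus s=\min(r+s,1)$ and assume all distances to be at
most $1$.

Fix a nonempty countable set $S$ of positive distances closed under
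$\oplus$. A \textit{Kat\v{e}tov function} on a metric space is a positive
function $f$, defined on a nonempty finite subset, such that
$$|f(a)-f(b)|\leq d(a,b)\leq f(a)+f(b)\qquad(a,b\in\dom f).$$ A point $x$
\textit{realizes} $f$ if $d(x,a)=f(a)$ for all $a\in\dom f$. An
\textit{$S$-Urysohn space} is a nonempty countable metric space, with
nonzero distances in $S$, in which every $S$-valued Kat\v{e}tov function
is realized. By back-and-forth, such a space is homogeneous and unique up
to isometry. In this section its isometry group has the permutation group
topology.

\begin{proposition}\label{countable}
  The isometry group of an $S$-Urysohn space is $1300$-Steinhaus.
\end{proposition}

We first construct a convenient copy $N=\bigcup_nN_n$ of the space. Write
$S$ as the union of nonempty finite sets $S_1\subseteq
S_2\subseteq\cdots$. Let $N_0=\{o\}$, where $o$ has \textit{rank} $0$.
Given $N_{n-1}$, let $F_n$ be the set of $S_n$-valued Kat\v{e}tov
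functions on it, and form $N_n$ by adding the points of \textit{rank} $n$:
$$x=(f,e),\qquad f\in F_n,\quad e\in[\N]^n.$$ Here $[E]^n$ is the set of
$n$-element subsets of $E$. We call $e$ the \textit{label} of $x$, and the
elements of $\dom f$ its \textit{parents}.

Join $x$ to each parent $a$ by an edge of length $f(a)$, and extend the
metric of $N_{n-1}$ by shortest paths, truncated at $1$ in the bounded
case. The Kat\v{e}tov inequalities ensure that no old distance changes and
that $x$ realizes $f$. Moreover,
\begin{equation}\label{path}
  d(x,y)=\min_{a\in\dom f}\big(f(a)\oplus d(a,y)\big)
  \qquad\text{for }y\in N_n\setminus\{x\}.
\end{equation}
Every $S$-valued Kat\v{e}tov function on $N$ lies in $F_n$ for all large
$n$, so $N$ is an $S$-Urysohn space.

A subset of $N$ is \textit{hereditary} if it contains $o$ and all parents
of its elements. An \textit{isomorphism} between hereditary sets is a
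rank-preserving bijection $p$ that sends each point $(f,e)$ to a point of
the form $(f\circ p^{-1},e')$. By (\ref{path}) and induction on ranks,
isomorphisms are isometries. Let $K$ be the group of isomorphisms $N\to
N$. It is a closed subgroup of $\iso(N)$.

The group $\sym(\N)$ acts on $N$ by isomorphisms, via the recursion
$$\sigma(f,e)=(f\circ\sigma^{-1},\sigma e).$$ Put $\supp(o)=\emptyset$ and
$\supp(f,e)=e\cup\bigcup_{a\in\dom f}\supp(a)$. Then $\supp(\sigma
x)=\sigma\,\supp(x)$, and $\sigma x=x$ if $\sigma$ fixes the finite set
$\supp(x)$ pointwise. For fixed $f\in F_1$, the points $(f,\{i\})$ are
permuted just as the integers $i$ are. So the action identifies $\sym(\N)$,
as a topological group, with a closed subgroup $L$ of $K$.

For finite $E\subseteq\N$, call $$N(E)=\{x\in N:\supp(x)\subseteq E\}$$ a
\textit{box}. Boxes are hereditary, $L$ permutes them, and every finite set
lies in a box. They are also finite: the ranks in $N(E)$ are at most $|E|$,
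and by induction each rank contributes finitely many points, since $S_n$
and $[E]^n$ are finite.

\begin{lemma}\label{extend}
  Every isomorphism $p$ between hereditary subsets of a box $N(E)$ extends
  to an element $k\in K$ with $kN(E)=N(E)$.
\end{lemma}
\begin{proof}
  Suppose $k$ has been defined on $N_{n-1}$. To extend it to $N_n$, we
  choose for each $f\in F_n$ a permutation $\pi_f$ of $[\N]^n$ and put
  $k(f,e)=(f\circ k^{-1},\pi_fe)$. The map $p$ prescribes $\pi_f$ only on a
  partial injection of the finite set $[E]^n$ into itself. Extend this to a
  permutation $\pi_f$ preserving $[E]^n$. Since $(f,e)\in N(E)$ exactly when
  $\dom f\subseteq N(E)$ and $e\subseteq E$, the map $k$ preserves $N(E)$.
\end{proof}

\begin{lemma}\label{move}
  For finite hereditary sets $C\subseteq P$ there is $k\in K_C$ with
  $kP\cap P=C$. If $C$ is a box, then $k$ can be chosen in $L$.
\end{lemma}
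\begin{proof}
  Define $p$ on $P$ by induction on rank. Let it fix $C$ pointwise and send
  $(f,e)\in P\setminus C$ to $(f\circ p^{-1},e')$, where $|e'|=|e|$ and the
  labels $e'$ are pairwise distinct and are not labels of points of $P$.
  Then $p$ is an isomorphism with $pP\cap P=C$, and Lemma \ref{extend}
  extends it.

  If $C=N(E)$, choose a finite $E'\supseteq E$ with $P\subseteq N(E')$, and
  take $\sigma\in\sym(\N)$ fixing $E$ pointwise with $\sigma E'\cap E'=E$.
\end{proof}

\begin{lemma}\label{free}
  If $P,Q$ are finite hereditary sets, $x\in P$ and $y\in Q$, then
  $$d(x,y)=\min_{c\in P\cap Q}\big(d(x,c)\oplus d(c,y)\big).$$
\end{lemma}
\begin{proof}
  By the triangle inequality, it suffices to find $c\in P\cap Q$ with
  $d(x,y)\geq d(x,c)\oplus d(c,y)$. We use induction on the sum of the
  ranks. If $x=y$, take $c=x$. Otherwise assume, by symmetry, that the rank
  of $x$ is at least that of $y$. By (\ref{path}), $x$ has a parent $a\in P$
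  with $d(x,y)=d(x,a)\oplus d(a,y)$. The point $c$ obtained for $a$ and $y$
  works for $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{countable}]
  We show that $L$ is wide in $K$, with $\C$ the family of boxes, and that
  $K$ is wide in $\iso(N)$, with $\C$ the family of finite hereditary sets.
  Then Lemma \ref{symmetric} and Theorem \ref{transfer} show that $K$ is
  $324$-Steinhaus and $\iso(N)$ is $1300$-Steinhaus. In checking (W1) and
  (W2) we may enlarge $B$, so we assume that it is hereditary.

  \textit{Condition (W1) for $L\leq K$.} Apply Lemma \ref{extend} to $g|_B$
  and a box containing $B\cup gB$.

  \textit{Condition (W1) for $K\leq\iso(N)$.} Choose finite hereditary sets
  $Q\supseteq gB$ and $C\supseteq g^{-1}Q$. We extend $g|_{g^{-1}Q}$ to an
  isometry on $C$ one point at a time, keeping the range hereditary. If the
  current map $p$ has range $R$ and the next point is $x$, put
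  $f(a)=d(x,p^{-1}a)$ for $a\in R$, and send $x$ to a point $(f,e)$ of
  sufficiently high rank. All its parents lie in $R$, so the new range is
  hereditary. By homogeneity, the final map extends to the required $h$.

  \textit{Condition (W2) for both pairs.} Write $H\leq G$ for the pair, put
  $D=gC=g'C$, and assume $C\subseteq B$. Take a finite hereditary
  $P\supseteq B\cup gB\cup g'B$. Lemma \ref{move} gives $k\in H_C$ and $l\in
  H_D$ with $$kP\cap P=C,\qquad lP\cap P=D.$$ Define $p$ on $B\cup kB$ by
  $p(x)=gx$ and $p(kx)=lg'x$ for $x\in B$. These rules agree on $B\cap
  kB=C$. For $x,y\in B$, two applications of Lemma \ref{free} give
  $$d(x,ky)=\min_{c\in C}\big(d(x,c)\oplus d(c,y)\big)=d(gx,lg'y),$$ where
  the second equality uses that $g$ and $lg'$ agree on $C$ and map it onto
  $D$. So $p$ is an isometry, and it extends to some $h\in\iso(N)$. If
  $G=K$, then $p$ is an isomorphism between finite hereditary sets, and by
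  Lemma \ref{extend} we may take $h\in K$. In both cases $h\in gG_B$, and
  $l^{-1}hk$ agrees with $g'$ on $B$.
\end{proof}

\section{The Urysohn space}\label{sec:urysohn}

Let $X$ be $\U$ or $\U_1$, let $G=\iso(X)$, and fix a large set $W\subseteq
G$.

\begin{lemma}\label{stabilizer}
  There is a finite $A\subseteq X$ with $G_A\subseteq W^{2600}$.
\end{lemma}
\begin{proof}
  Otherwise choose $g_A\in G_A\setminus W^{2600}$ for each finite $A$.
  Starting from a countable dense set $M_0$, build countable sets
  $M_0\subseteq M_1\subseteq\cdots\subseteq X$ as follows. The set $M_{n+1}$
  contains $g_A^{\pm1}M_n$ for all finite $A\subseteq M_n$. It also contains
  a realization of each Kat\v{e}tov function on $M_n$ whose values are
  finite $\oplus$-sums of distances in $M_n$. Then $M=\bigcup_nM_n$ is an
  $S$-Urysohn space, where $S$ is its set of nonzero distances closed under
  $\oplus$, and $g_AM=M$ for all finite $A\subseteq M$.

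  Extension by continuity is a homomorphism $\varphi\colon\iso(M)\to G$. By
  (a) and Proposition \ref{countable}, $\varphi^{-1}(W^2)^{1300}$ contains
  $\iso(M)_A$ for some finite $A\subseteq M$. Hence $g_A=\varphi(g_A|_M)\in
  W^{2600}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Take $A\neq\emptyset$ as in Lemma \ref{stabilizer}. By (b), after
  enlarging $A$ we may assume that $W^2$ is dense in $$V=\{g\in
  G:d(ga,a)<\varepsilon\text{ for all }a\in A\}$$ for some $\varepsilon>0$.
  Let $A^*=\{a^*:a\in A\}$ be an abstract isometric copy of $A$. Note that
  the extension property of $X$ also holds for finite pseudometric spaces,
  by identifying points at distance $0$.

  \begin{claim}\label{strict}
    There is $w\in W^2$ such that $B=wA$ is disjoint from $A$ and
    $$|d(a,b)-d(a',b)|<d(a,a')<d(a,b)+d(a',b)$$ for all $b\in B$ and all
    distinct $a,a'\in A$.
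  \end{claim}
  \begin{proof}
    These conditions on $w$ are open, so it suffices to satisfy them in
    $V$. Let $r=\max(1,\diam A)$ and $0<t<\min(1,\varepsilon/r)$. Each of
    the rules $d(a,c^*)=d(a,c)$ and $d(a,c^*)=r$, for $a,c\in A$, defines a
    pseudometric on $A\sqcup A^*$, and hence so does a convex combination of
    the two. By the extension property and homogeneity, there is $w\in G$
    with $$d(a,wc)=(1-t)\,d(a,c)+tr\qquad(a,c\in A).$$ Then $w\in V$ and
    $wA\cap A=\emptyset$. In the claimed inequalities, the left-hand side is
    at most $(1-t)d(a,a')$ and the right-hand side is at least
    $(1-t)d(a,a')+2tr$, so both are strict.
  \end{proof}

  Every $g$ in some neighborhood of $1$ now satisfies
  \begin{equation}\label{triangle}
    |d(a,b)-d(a',b)|\leq d(a,ga')\leq d(a,b)+d(a',b)
    \qquad(a,a'\in A,\ b\in B).
  \end{equation}
  For $a\neq a'$ this follows from Claim \ref{strict}, and for $a=a'$ from
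  $d(a,b)>0$. Fix such a $g$ and attach $A^*$ to $A\cup B$ by
  $$d(a^*,b)=d(a,b),\qquad d(a^*,a')=d(ga,a')\qquad(a,a'\in A,\ b\in B).$$
  This is a pseudometric. Indeed, a triangle that misses one of the three
  parts is a copy of a triangle in $X$, and the other triangles are covered
  by (\ref{triangle}). So we may realize the points $a^*$ in $X$.

  By homogeneity, there are $k\in G_B$ and $l\in G_A$ with $ka=a^*$ and
  $la^*=ga$ for all $a\in A$. Then $(lk)^{-1}g\in G_A$. Since
  $G_B=wG_Aw^{-1}\subseteq W^{2604}$, we get $$g\in G_A\,G_B\,G_A\subseteq
  W^{7804}.$$ Thus $G$ is $7804$-Steinhaus, and so it has the automatic
  continuity property.
\end{proof}

\section{Questions}

Our starting point, $\sym(\N)$, contains involutions, so it cannot act
faithfully on a tournament. Theorem \ref{transfer} itself has no such
restriction, and $\mathrm{Aut}(\mathbb{Q},<)$ is Steinhaus \cite{rs}.

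\begin{question}
  Is there a finite chain of closed groups, each wide in the next, leading
  from a copy of $\mathrm{Aut}(\mathbb{Q},<)$ to the automorphism group of
  the random tournament?
\end{question}

\begin{thebibliography}{99}

\bibitem{dnt}
J.~D. Dixon, P.~M. Neumann, and S.~Thomas.
\newblock Subgroups of small index in infinite symmetric groups.
\newblock {\em Bull. London Math. Soc.}, 18:580--586, 1986.

\bibitem{evans}
D.~M. Evans.
\newblock Trivial stable structures with non-trivial reducts.
\newblock {\em J. London Math. Soc. (2)}, 72:351--363, 2005.

\bibitem{hl}
B.~Herwig and D.~Lascar.
\newblock Extending partial automorphisms and the profinite topology on free
  groups.
\newblock {\em Trans. Amer. Math. Soc.}, 352:1985--2021, 2000.

\bibitem{hhls}
W.~Hodges, I.~Hodkinson, D.~Lascar, and S.~Shelah.
\newblock The small index property for $\omega$-stable $\omega$-categorical
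  structures and for the random graph.
\newblock {\em J. London Math. Soc. (2)}, 48:204--218, 1993.

\bibitem{hkn}
J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y, and J.~Ne\v{s}et\v{r}il.
\newblock A combinatorial proof of the extension property for partial
  isometries.
\newblock arXiv:1807.10976.

\bibitem{katetov}
M.~Kat\v{e}tov.
\newblock On universal metric spaces.
\newblock In {\em General topology and its relations to modern analysis and
  algebra VI (Prague, 1986)}, pages 323--330. Heldermann, Berlin, 1988.

\bibitem{kr}
A.~S. Kechris and C.~Rosendal.
\newblock Turbulence, amalgamation, and generic automorphisms of homogeneous
  structures.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 94:302--350, 2007.

\bibitem{mn}
H.~D. Macpherson and P.~M. Neumann.
\newblock Subgroups of infinite symmetric groups.
\newblock {\em J. London Math. Soc. (2)}, 42:64--84, 1990.

\bibitem{malicki}
M.~Malicki.
\newblock Consequences of the existence of ample generics and automorphism
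  groups of homogeneous metric structures.
\newblock {\em J. Symb. Log.}, 81:876--886, 2016.

\bibitem{pestov}
V.~Pestov.
\newblock {\em Dynamics of infinite-dimensional groups}.
\newblock University Lecture Series 40, American Mathematical Society, 2006.

\bibitem{rs}
C.~Rosendal and S.~Solecki.
\newblock Automatic continuity of homomorphisms and fixed points on metric
  compacta.
\newblock {\em Israel J. Math.}, 162:349--371, 2007.

\bibitem{suarez}
C.~Rosendal and L.~C. Suarez.
\newblock Aspects of automatic continuity.
\newblock arXiv:2406.12143.

\bibitem{sabok}
M.~Sabok.
\newblock Automatic continuity for isometry groups.
\newblock {\em J. Inst. Math. Jussieu}, 18:561--590, 2019; erratum, 2021.
\newblock arXiv:1312.5141.

\bibitem{solecki}
S.~Solecki.
\newblock Extending partial isometries.
\newblock {\em Israel J. Math.}, 150:315--331, 2005.

\bibitem{tz}
K.~Tent and M.~Ziegler.
\newblock On the isometry group of the Urysohn space.
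\newblock {\em J. Lond. Math. Soc. (2)}, 87:289--303, 2013.

\bibitem{poset}
{\em Stabilizer products and transitive subgroups of the random poset}.
\newblock Preprint, arXiv:2612.13409, 2026.

\end{thebibliography}

\end{document}
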